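\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{widthcond}{Width condition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\xo}{x_\ast}
\newcommand{\yo}{y_\ast}
\newcommand{\Lt}{\tilde\Lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\round}{round}

\title{Denoising with Deep Generative Priors at the Subspace Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
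Projecting onto a $k$-dimensional subspace of $\R^n$ reduces the energy $\sigma^2$ of white noise to $\sigma^2k/n$. For signals generated from a $k$-dimensional code by a random ReLU network of depth $d$, efficient algorithms were known to reach this rate up to factors that grow with the depth and the widths. We remove these factors. Our algorithm takes gradient steps on a smoothed network and gradually reduces the smoothing. For a unit-norm code, it converges linearly to squared error $C\sigma^2k/n$, with $C$ a numerical constant, whenever the layers have width at least $Ckd^2$ and $\sigma^2k/n\le c/d^3$. With slack in these conditions, a final projection brings the constant in the error arbitrarily close to one. For large depth we also determine what happens at higher noise. Methods that make polynomially many linear queries to the observation lose the rate once $\sigma^2k/n$ exceeds a constant multiple of $d^{-3}$, provided the network is wide. Unrestricted estimators keep it up to a sharp threshold, $\sigma^2/n=9\pi^2/(4(k-1)d^2\log d)$, where the optimal error jumps by a factor of order $\log d$. In compressed sensing, the algorithm needs only $O(kd)$ measurements.
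\end{abstract}

\section{Introduction}

We study the estimation of a signal $\yo\in\R^n$ from
\[
y=\yo+\eta,\qquad \eta\sim\mathcal N(0,\sigma^2I/n),
\]
when $\yo=G(\xo)$ for a known generative network $G\colon\R^k\to\R^n$. The network has $d$ ReLU layers of widths $n_1,\dots,n_d=n$ and Gaussian weights. Since the signal has $k$ degrees of freedom, the natural target for the squared error is $\sigma^2k/n$.

Heckel, Huang, Hand and Voroninski~\cite{HHHV} proved that a gradient method attains squared error of order
\[
\sigma^2\frac kn\log(n_1^dn_2^{d-1}\cdots n_d).
\]
Their theorem requires this quantity to be at most $c\norm{\xo}^2/d^{32}$, and each layer to be wider than the previous one by a factor of order at least $d^{180}\log n_{j-1}$. Daskalakis, Rohatgi and Zampetakis~\cite{DRZ} removed the logarithm from the expansion factor. Joshi, Li, Plan and Y{\i}lmaz~\cite{JLPY} allowed contracting layers, with widths $5^jk$ up to logarithms and squared error of order $4^d\sigma^2k/n$. Cocola~\cite{Coc} allowed widths $\mathrm{poly}(d)\,k\sum_{i<j}\log(en_i/k)$, where the polynomial comes from concentration to accuracy $d^{-90}$. His squared error carries the factor $\sum_j\log(en_j/k)$. This leaves open whether the rate $\sigma^2k/n$ itself can be attained, and at which noise levels.

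\paragraph{Contributions:}
Take $\norm{\xo}=1$. Our main result is a linearly convergent algorithm whose estimate obeys
\[
\norm{\hat y-\yo}^2\le C\sigma^2\frac kn
\qquad\text{provided that}\qquad
k\sum_{j=1}^d\frac j{n_j}\le c
\quad\text{and}\quad
\sigma^2\frac kn\le\frac c{d^3}.
\]
Throughout, $c$ and $C$ denote positive numerical constants that may change from line to line.

We then show that a condition on the noise cannot be avoided. For large depth we find the optimal error on both sides of a sharp noise threshold, and just above the threshold it has order $\sigma^2(k/n)\log d$. We also prove that the level $d^{-3}$ is optimal for a class of algorithms that includes ours and that of~\cite{HHHV}.

\paragraph{Related work:}
The analyses in~\cite{HHHV,DRZ,Coc} build on the landscape theory of Hand and Voroninski~\cite{HV}. They control the noise through a uniform bound on the gradient of $x\mapsto\ip\eta{G(x)}$. Dirksen et al.~\cite{Dir} show that, for equal widths $n\ge Ckd^6\log(ed)$, the squared Lipschitz constant of this function has order $\sigma^2(k/n)\log(ed)$. Such a uniform bound therefore cannot give a rate free of $d$.

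Our algorithm combines graduated optimization~\cite{BZ} with normalized steps of geometrically decreasing length~\cite{Gof}. Its smoothed activations resemble the forward messages of multi-layer approximate message passing, whose thresholds have been studied in the high-dimensional limit at fixed depth~\cite{Man,Aub}. Martingale analysis of angles across layers appears in~\cite{BGW}, and the role of $\sum_j1/n_j$ in~\cite{HN}. Our query lower bound uses the truncated likelihood method of~\cite{SER}; see also~\cite{KW}.

\section{Background on subspaces and on angles in random networks}

If $\yo$ lies in a known $k$-dimensional subspace with orthogonal projector $P$, then the estimate $Py$ has error $P\eta$, and $\E\norm{P\eta}^2=\sigma^2k/n$. This is our benchmark.

The range of a deep network resembles a subspace only locally, because each layer contracts angles. For standard Gaussians $X,Y$ with correlation $q$, one has~\cite{CS}
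\begin{equation}\label{eq:kappa}
\begin{aligned}
2\E[\relu(X)\relu(Y)]&=\kappa(q):=\frac{\sqrt{1-q^2}+q(\pi-\arccos q)}{\pi},\\
2\Prob[X>0,\,Y>0]&=\kappa'(q)=1-\frac{\arccos q}\pi .
\end{aligned}
\end{equation}
We write $h(D)=1-\kappa(1-D)$. Iterating $\kappa$ takes an angle $\theta$ to roughly $(1/\theta+d/3\pi)^{-1}$; see~\cite{HV,HDR}. Hence all normalized outputs lie within $O(1/d)$ of each other, and between well-separated codes the output correlation varies by only $O(d^{-3})$. These two scales produce the two noise thresholds in this paper.

\section{Denoising via a smoothed generative model}

Let $k=n_0\ge2$ and $W_j\in\R^{n_j\times n_{j-1}}$. Set $G_0(x)=x$, $G_j(x)=\relu(W_jG_{j-1}(x))$ and $G=G_d$. We write $P_u^\perp$ for the projector onto the orthogonal complement of a vector $u$.

Suppose the current guess $x$ is at angle about $r$ from $\xo$. Each preactivation at $\xo$ is then known only up to a Gaussian perturbation, and we average the activation over this perturbation. For $\alpha\in[0,\pi/2]$ and $g\sim\mathcal N(0,1)$, define
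\[
\phi_\alpha(a)=\E\relu(a\cos\alpha+g\sin\alpha),\qquad
\psi_\alpha(a)=\Prob[a\cos\alpha+g\sin\alpha>0].
\]
For a unit vector $x$, the \emph{smoothed pass at $(x,r)$} starts from $\alpha_0=r$, $u_0=x$, $B_0=P_x^\perp$ and computes
\begin{equation}\label{eq:pass}
\begin{aligned}
a_j&=\sqrt{n_j/2}\,W_ju_{j-1},&
u_j&=\phi_{\alpha_{j-1}}(a_j)/\norm{\phi_{\alpha_{j-1}}(a_j)},\\
B_j&=P_{u_j}^\perp\diag(\psi_{\alpha_{j-1}}(a_j))W_jB_{j-1},\qquad&
\sin^2\alpha_j&=h(\sin^2\alpha_{j-1}),
\end{aligned}
\end{equation}
with $\alpha_j\in[0,\pi/2]$. For $0<r<\pi/2$, the vector $B_d^Ty$ is a positive multiple of the gradient of $x\mapsto\ip y{u_d}$ on the sphere. It costs one forward and one backward pass, and the matrices $B_j$ need not be formed. For $r=\pi/2$ the functions $\phi_r,\psi_r$ are constant, so no guess $x$ is needed. This provides the initialization.

The map $\round_r$ rounds each coordinate of a unit vector to the nearest multiple of $r/(200\sqrt k)$ and normalizes the result.

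\begin{algorithm}[h]
\caption{Gradient method with decreasing smoothing}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Weights $W_1,\dots,W_d$ and observation $y$
\STATE Run~\eqref{eq:pass} with $r=\pi/2$ and $B_0=I$; set $w\gets B_d^Ty$ and $x_0\gets\round_1(w/\norm w)$
\FOR{$t=0,1,\dots$}
\STATE Run the smoothed pass at $(x_t,r_t)$, where $r_t=0.99^t$; set $w\gets B_d^Ty$
\STATE $x_{t+1}\gets\round_{r_{t+1}}\bigl(\cos(r_t/40)\,x_t+\sin(r_t/40)\,w/\norm w\bigr)$
\STATE Report $\hat x_t=\ip y{G(x_t)}\,x_t/\norm{G(x_t)}^2$
\ENDFOR
\end{algorithmic}
\end{algorithm}

If $w=0$, any unit vector (orthogonal to $x_t$ in Step 4) may replace $w/\norm w$. If $G(x_t)=0$, we report $0$. The algorithm uses neither $\sigma$ nor $\norm{\xo}$.

\section{Main results}

We assume that the $W_j$ have i.i.d.\ $\mathcal N(0,2/n_j)$ entries and are independent of each other and of the noise. Put
\[
\mu=\sum_{j=1}^d\frac1{n_j},\qquad
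\nu=\sum_{j=1}^d\frac j{n_j},\qquad
\tau=\frac{\sigma}{\norm{\xo}}\sqrt{\frac kn}.
\]

\begin{widthcond}
The width condition with constant $\eps\in(0,1]$ holds if $k\nu\le c\eps^4$.
\end{widthcond}

For $\eps=1$ it holds if all $n_j\ge Ckd^2$. It also holds, at every depth, if $n_j\ge Ckj^3$. Up to numerical constants, it follows from each of the width assumptions in~\cite{HHHV,DRZ,JLPY,Coc}.

\begin{theorem}\label{thm:main}
Fix $\xo\ne0$ and $\eps\in(0,1]$. Suppose that the width condition holds with constant $\eps$ and that $\tau^2\le c\eps^6/d^3$. Then the following hold with probability at least $1-e^{-k}$.
\begin{enumerate}
\item[A.] For all $t\ge C$, the estimates of Algorithm~\ref{alg} obey
\begin{equation}\label{eq:main}
\norm{\hat x_t-\xo}+\norm{G(\hat x_t)-\yo}\le C\,(0.995)^t\norm{\xo}+C\sigma\sqrt{k/n}.
\end{equation}
\item[B.] Let $\sigma>0$, and let $T$ be an index, fixed in advance, with $\tau/2\le r_T\le2\tau$. Run the smoothed pass at $(x_T,r_T)$, and let $\hat y$ be the projection of $y$ onto the span of $u_d$ and the columns of $B_d$. Then
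\[
\norm{\hat y-\yo-P_\ast\eta}\le\eps\,\sigma\sqrt{k/n},
\]
where $P_\ast$ is the projector onto the range of the Jacobian of $G$ at $\xo$.
\end{enumerate}
\end{theorem}

With $\eps=1$, part A gives squared error $C\sigma^2k/n$ after $O(\log(1/\tau))$ iterations. For $\sigma=0$ it gives convergence to $\xo$. Part B says that, given the signal-to-noise ratio to within a factor of two, we match an oracle that is told the tangent space at the signal.

The setting is narrower than that of~\cite{HHHV} in two respects. We need the layers to be independent, as does~\cite{Coc}. Also, our good event depends on $\xo$, whereas the weight conditions in~\cite{HHHV,Coc} serve all codes at once. We do not prove that the width $kd^2$ is necessary.

\subsection{Limits at higher noise levels}

In this subsection the signal has unit energy: $\yo=U(\xo)$, where $U(x)=G(x)/\norm{G(x)}$ (with $0/0=0$) and $\norm{\xo}=1$. Estimators may use the weights and $\sigma$. Upper bounds hold for each fixed $\xo$. In lower bounds, $\xo$ is uniform on the sphere and independent of the weights and the noise. Define
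\[
\sigma_c^2=\frac{9\pi^2\,n}{4(k-1)\,d^2\log d}.
\]

\begin{theorem}\label{thm:stat}
For every $\eps\in(0,1)$ there is a $d_0$ such that, if $d\ge d_0$ and all $n_j\ge Ckd^2$, then each bound below holds with probability at least $1-e^{-k}$.
\begin{enumerate}
\item[A.] If $0<\sigma\le(1-\eps)\sigma_c$, some estimator obeys $\norm{\hat y-\yo}^2\le C\sigma^2k/n$, and every estimator obeys $\norm{\hat y-\yo}^2\ge c\sigma^2k/n$.
\item[B.] If $\sigma\ge(1+\eps)\sigma_c$, an estimator that ignores $y$ obeys $\norm{\hat y-\yo}^2\le C/d^2$, and every estimator obeys $\norm{\hat y-\yo}^2\ge c/d^2$.
\end{enumerate}
\end{theorem}

At $\sigma=2\sigma_c$ the optimal error thus has order $\sigma^2(k/n)\log d$. So no estimator attains $C\sigma^2k/n$ at all noise levels.

For $d^{-3}\ll\tau^2\ll1/(d^2\log d)$, the estimator in Theorem~\ref{thm:stat}A is an exhaustive search. The next result shows that gradient methods cannot replace it. An estimator \emph{makes $Q$ linear queries} if it sees $y$ only through $Q$ inner products $\ip{v_i}y$. Each $v_i$ may depend on the weights and on the earlier answers, and computation is unrestricted. Algorithm~\ref{alg} and the algorithm of~\cite{HHHV} make $O(k)$ linear queries per iteration.

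\begin{theorem}\label{thm:query}
For every integer $p\ge1$ there is a constant $K$ with the following property. Suppose that $k\ge K$, $K\le d\le k^p$, all $n_j\ge k^{9p+2}$, and $\tau^2\ge K/d^3$. Then every estimator that makes at most $k^p$ linear queries obeys $\norm{\hat y-\yo}^2\ge c/d^2$ with probability at least $1-e^{-ck}$.
\end{theorem}

At $\tau^2=K/d^3$, such an estimator misses the subspace rate by a factor of order $d$. The noise condition of Theorem~\ref{thm:main} is therefore sharp for this class, up to a constant. Theorem~\ref{thm:query} is unconditional, but it does not cover all polynomial-time algorithms, since these can read all $n$ coordinates of $y$.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}

We maintain $\angle(x_t,\xo)\le r_t$ until $r_t$ reaches the noise level. Because of the rounding, $x_t$ can then take only $e^{Ck}$ values. We can therefore analyze one fixed point at a time and never count linear regions. This is what removes the logarithm.

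At scale $r$, the useful part of the gradient shrinks by a factor $\Gamma_j\asymp(1+jr)^{-3}$ over the first $j$ layers. Because of the smoothing, $\norm{B_j}^2$ shrinks at the same rate. The angle to the signal at layer $j$ has order $r/(1+jr)$. After division by $\Gamma_j$, layer $j$ thus contributes an error of variance $O(r^2(1+jr)/n_j)$ in each direction, and the noise contributes variance $O((1+dr)^3\sigma^2/n)$. The step makes progress if $k$ times the total variance is a small fraction of $r^2$. Our two hypotheses guarantee this for $C\tau\le r\le\pi/2$.

\section{Applications to Compressed Sensing}

Suppose that we observe $z=AG(\xo)+\eta$, where $A\in\R^{m\times n}$ has i.i.d.\ $\mathcal N(0,1/m)$ entries, $\eta\sim\mathcal N(0,\sigma^2I/m)$, and $A$, $\eta$ and the weights are independent. In Algorithm~\ref{alg}, use
\[
w=(P_{Au_d}^\perp AB_d)^Tz,\qquad \hat x_t=\ip z{AG(x_t)}\,x_t/\norm{AG(x_t)}^2 .
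\]

\begin{corollary}\label{cor:cs}
Fix $\xo\neq0$. If $k\nu\le c$, $m\ge Ckd$ and $\sigma^2k/m\le c\norm{\xo}^2/d^3$, then with probability at least $1-e^{-k}$ the bound~\eqref{eq:main} holds for all $t\ge C$, with $m$ in place of $n$.
\end{corollary}

The algorithmic guarantees in~\cite{Hua,Coc} need $A$ to be a restricted isometry to accuracy $d^{-90}$. The results in~\cite{Bora,SPY} use $kd$ measurements times a logarithmic factor. They allow arbitrary weights, but they assume that the nonconvex least-squares problem can be solved.

\begin{thebibliography}{99}\small
\bibitem{Aub} B. Aubin, B. Loureiro, A. Baker, F. Krzakala, L. Zdeborov\'a. Exact asymptotics for phase retrieval and compressed sensing with random generative priors. arXiv:1912.02008.
\bibitem{BZ} A. Blake, A. Zisserman. \emph{Visual Reconstruction}. MIT Press, 1987.
\bibitem{Bora} A. Bora, A. Jalal, E. Price, A. G. Dimakis. Compressed sensing using generative models. arXiv:1703.03208.
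\bibitem{BGW} S. Buchanan, D. Gilboa, J. Wright. Deep networks and the multiple manifold problem. ICLR, 2021.
\bibitem{CS} Y. Cho, L. Saul. Kernel methods for deep learning. NeurIPS, 2009.
\bibitem{Coc} J. Cocola. Signal recovery with non-expansive generative network priors. arXiv:2204.13599.
\bibitem{DRZ} C. Daskalakis, D. Rohatgi, M. Zampetakis. Constant-expansion suffices for compressed sensing with generative priors. arXiv:2006.04237.
\bibitem{Dir} S. Dirksen, P. Finke, P. Geuchen, D. St\"oger, F. Voigtlaender. Optimal estimates for the $\ell^p$-Lipschitz constants of deep random ReLU neural networks. arXiv:2506.19695.
\bibitem{Eld} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 2020.
\bibitem{Gof} J.-L. Goffin. On convergence rates of subgradient optimization methods. \emph{Math. Programming}, 1977.
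\bibitem{HV} P. Hand, V. Voroninski. Global guarantees for enforcing deep generative priors by empirical risk. arXiv:1705.07576.
\bibitem{HN} B. Hanin, M. Nica. Products of many large random matrices and gradients in deep neural networks. \emph{Comm. Math. Phys.}, 2020.
\bibitem{HDR} S. Hayou, A. Doucet, J. Rousseau. On the impact of the activation function on deep neural networks training. ICML, 2019.
\bibitem{HHHV} R. Heckel, W. Huang, P. Hand, V. Voroninski. Rate-optimal denoising with deep neural networks. arXiv:1805.08855.
\bibitem{Hua} W. Huang, P. Hand, R. Heckel, V. Voroninski. A provably convergent scheme for compressive sensing under random generative priors. arXiv:1812.04176.
\bibitem{JLPY} B. Joshi, X. Li, Y. Plan, \"O. Y{\i}lmaz. PLUGIn: A simple algorithm for inverting generative models with recovery guarantees. NeurIPS, 2021.
\bibitem{KW} P. Kacham, D. P. Woodruff. Lower bounds on adaptive sensing for matrix recovery. arXiv:2311.17281.
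\bibitem{Man} A. Manoel, F. Krzakala, M. M\'ezard, L. Zdeborov\'a. Multi-layer generalized linear estimation. ISIT, 2017.
\bibitem{SPY} M. S. Scott, Y. Plan, \"O. Y{\i}lmaz. Exact signal recovery from generative priors with sigmoid output activation. arXiv:2611.05626.
\bibitem{SER} M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. arXiv:1804.01221.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}

By homogeneity we take $\norm{\xo}=1$. Put $s=\sigma/\sqrt n$, so that $\tau=s\sqrt k$. An event is \emph{likely} if it fails with probability at most $e^{-5k}$. Each proof uses fewer than $100$ likely events, and $100e^{-5k}\le e^{-k}$. The notations $O(\cdot)$ and $\asymp$ hide numerical constants. We use Bernstein's inequality, Gaussian concentration, the Sudakov--Fernique inequality and volume bounds for nets in their standard forms~\cite{Ver}.

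\subsection{Preliminaries}

We state six lemmas here and prove them in Sections~\ref{sec:first}--\ref{sec:last}. The first describes the iterates $h^{\circ j}$ of $h$.

\begin{lemma}\label{lem:h}
The function $h$ is increasing and concave on $[0,2]$, and $D/2\le h(D)\le D$. For $D\in(0,2]$,
\[
h^{\circ j}(D)\asymp\frac D{(1+j\sqrt D)^2},\qquad
h^{\circ j}(D)^{-1/2}=D^{-1/2}+\frac{\sqrt2}{3\pi}j+O(\log(j+1)).
\]
Suppose that $D_j=h(D_{j-1})e^{\xi_j}$ is a sequence in $(0,2]$ and that $|\xi_1+\dots+\xi_j|\le\eps/2\le1/2$ for all $j$. Then $|\log(D_j/h^{\circ j}(D_0))|\le\eps$. If also all $D_j\le1$, then $\prod_{i<j}h'(D_i)\asymp(1+j\sqrt{D_0})^{-3}$.
\end{lemma}

The second shows that the fluctuations of different layers add in mean square.

\begin{lemma}\label{lem:fluct}
Let $(Y_j)_{j\le d}$ be adapted to a filtration $(\F_j)$. Suppose that, given $\F_{j-1}$, the vector $Y_j$ is an average of $n_j$ i.i.d.\ vectors of dimension at most $5$, with mean $\bar Y_j$ and coordinates of sub-exponential norm $O(1)$. Let $F_j$ be an $\F_{j-1}$-measurable function whose first two derivatives are $O(1)$ on the ball of radius $c$ around $\bar Y_j$. Then for $\eps\in(0,1]$, with probability at least $1-Ce^{-c\eps^2/\mu}$, each $Y_j$ lies in its ball and
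\[
\max_j\Bigl|\sum_{i\le j}\bigl(F_i(Y_i)-F_i(\bar Y_i)\bigr)\Bigr|\le\eps .
\]
\end{lemma}

We apply it with $\F_j$ generated by $W_1,\dots,W_j$. If the hypotheses at layer $j$ hold only on an $\F_{j-1}$-measurable event, we set $Y_j=0$ and $F_j=0$ off that event.

For a smoothed pass at a fixed $(x,r)$, write
\[
y_j=G_j(\xo),\qquad \beta_j=\angle(u_j,y_j),\qquad \delta_j=P_{u_j}^\perp y_j,\qquad D_j=1-\cos\alpha_j\cos\beta_j .
\]
In the next two lemmas the input dimension is arbitrary. The first includes the case $r=0$, in which $u_d=G(x)/\norm{G(x)}$.

\begin{lemma}\label{lem:angle}
Let $r\in[0,\pi/2]$, $D_0>0$ and $\eps\in(0,1]$. With probability at least $1-Ce^{-c\eps^2/\mu}$, we have $\norm{y_j}\in[1/2,2]$ for all $j$, and the sequence $(D_j)$ satisfies the hypothesis of Lemma~\ref{lem:h} with this $\eps$.
\end{lemma}

\begin{lemma}\label{lem:grad}
Let $r\in(0,\pi/2]$ and $0.9r\le\beta_0\le\min(2r,\pi/2)$. Start~\eqref{eq:pass} from any fixed matrix $B_0$ with $k$ columns such that $B_0^Tx=0$ and $\norm{B_0}\le2$. With probability at least $1-\exp(Ck-c/(\mu+r\nu))$, there is a $\Gamma>0$ with
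\[
\norm{B_d^Ty_d/\Gamma-B_0^T\xo}\le\frac r{1000},\qquad
\norm{B_d}\le C\Gamma(1+dr)^{3/2},\qquad
\norm{\delta_d}\le\frac{Cr}{1+dr}.
\]
\end{lemma}

Let $\Lambda_0=I$ and $\Lambda_j=\diag(W_jy_{j-1}>0)W_j\Lambda_{j-1}$. This is the Jacobian of $G_j$ at $\xo$, and $y_j=\Lambda_j\xo$. For a small numerical constant $\eps_0$, define the event
\[
\mathcal I=\{\norm{\Lambda_j^T\Lambda_j-I}\le\eps_0\text{ for all }j\}.
\]

\begin{lemma}\label{lem:lin}
If $k\mu\le c$, then $\mathcal I$ is likely. Let $0<r\le c$ and $\beta_0\le Lr$, where the constants below may depend on $L$. There are matrices $\Lt_j$, determined by $x$, $r$ and the first $j$ layers, such that $\Lt_jx$ is a positive multiple of $u_j$ and $B_j=P_{u_j}^\perp\Lt_j$. For $\ell\le d$ and $\eps\in(0,1]$, the probability that $\mathcal I$ holds and
\begin{equation}\label{eq:lin}
\norm{\Lt_\ell-\Lambda_\ell}\le\eps,\qquad\norm{\Lt_\ell\xo-y_\ell}\le\eps r
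\end{equation}
fails is at most $C5^k\ell r^{2/3}/\eps^2$. If $\ell r^{2/3}\le c\eps^2$, it is also at most $C5^ke^{-c\eps^4/\mu}$.
\end{lemma}

\begin{lemma}\label{lem:chain}
If $k\mu\le c$, then for each $\rho>0$ the random variables
\[
\sup_{\norm{x-\xo}\le\rho}\norm{G(x)-\yo}\qquad\text{and}\qquad\sup_{\norm{x-\xo}\le\rho}|\ip\eta{G(x)-\yo}|
\]
have $L^{10k}$ norms at most $C\rho$ and $C\tau\rho$, respectively.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}A}\label{sec:A}

For $L\ge1$, the map $\round_r$ has at most $(CL)^k$ values within angle $Lr$ of $\xo$. Indeed, before normalization these values are centers of disjoint cubes of side $r/(200\sqrt k)$ inside a ball of radius $(L+2)r$. Call $(x,r)$ \emph{relevant} if $r=r_t$ for some $t$, $x$ is a value of $\round_r$, and $0.95r\le\angle(x,\xo)\le r$.

\paragraph{Step 1: The weights.}
We claim that it is likely that, for the initial pass and for every relevant pair, there is a $\Gamma>0$ depending only on the weights such that
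\begin{equation}\label{eq:good}
\norm{B_d^T\yo/\Gamma-B_0^T\xo}\le\frac r{100},\qquad
\norm{B_d}\le C\Gamma(1+dr)^{3/2},\qquad
\norm{\delta_d}\le\frac{Cr}{1+dr}.
\end{equation}
For one relevant pair, Lemma~\ref{lem:grad} bounds the failure probability by $e^{Ck-c/\nu}$. The same bound holds for the initial pass. To see this, append an independent Gaussian column to $W_1$, take $x=e_{k+1}$, and let $B_0$ be the inclusion $\R^k\subset\R^{k+1}$. This changes neither $B_d$ nor $\yo$. For any constant $C_1$ there are $O(C_1k)$ scales $r_t\ge e^{-C_1k}$, so a union bound covers them once $k\nu$ is small enough.

For $r<e^{-C_1k}$ we need a bound that is summable over the scales. Let $\ell=\min(d,\lfloor r^{-1/3}\rfloor)$. On $\mathcal I$, the bounds~\eqref{eq:lin} hold with $\eps=\eps_0$ except with probability $e^{Ck}r^{1/3}$. They give $\Lt_\ell^T\Lt_\ell=I+O(\eps_0)$. Since $B_\ell=P^\perp_{\Lt_\ell x}\Lt_\ell$ and $B_\ell x=0$, it follows that
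\begin{equation}\label{eq:glue}
B_\ell^TB_\ell=P_x^\perp+O(\eps_0),\qquad
\delta_\ell=B_\ell P_x^\perp\xo+O(\eps_0r),\qquad
B_\ell^Ty_\ell=P_x^\perp\xo+O(\eps_0r).
\end{equation}
If $\ell=d$, this is~\eqref{eq:good} with $\Gamma=1$.

If $\ell<d$, note that $\beta_\ell=(1+O(\eps_0))\beta_0$ by~\eqref{eq:glue}, and that $\alpha_\ell=(1+O(\ell r))r$ by Lemma~\ref{lem:h}. So $0.9\alpha_\ell\le\beta_\ell\le2\alpha_\ell$. Condition on the first $\ell$ layers, and apply Lemma~\ref{lem:grad} to the remaining ones with the data $u_\ell$, $\alpha_\ell$, $B_\ell$ and $y_\ell/\norm{y_\ell}$. For this subnetwork, the quantity $\mu+r\nu$ in the lemma is at most $\nu/\ell+r\nu\le Cr^{1/3}$. Together with~\eqref{eq:glue} and $1+(d-\ell)\alpha_\ell\asymp1+dr$, this gives~\eqref{eq:good}, again except with probability $e^{Ck}r^{1/3}$.

These probabilities, summed over the relevant pairs with $r<e^{-C_1k}$, total at most $e^{-6k}$ if $C_1$ is large. This proves the claim.

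\paragraph{Step 2: The noise.}
Let $\sigma>0$ and condition on weights that satisfy~\eqref{eq:good}. For one pair, Gaussian concentration shows that $\norm{B_d^T\eta}/\Gamma\le r/100$ except with probability $\exp(Ck-ck\lambda(r))$, where
\[
\lambda(r)=\frac{r^2}{\tau^2(1+dr)^3}\ge\frac18\min\Bigl(\frac{r^2}{\tau^2},\frac1{\tau^2d^3r}\Bigr).
\]
Both terms in the minimum vary geometrically along $r=r_t$. Both are large for $C_2\tau\le r\le\pi/2$, if $C_2$ is large and $\tau^2d^3$ is small. It is therefore likely that the noise bound holds for the initial pass and for all relevant pairs with $r\ge C_2\tau$.

\paragraph{Step 3: The direction.}
On these events $\norm{w/\Gamma-B_0^T\xo}\le r/50$, and $\norm{B_0^T\xo}\ge0.6r$. Hence $w/\norm w$ is within distance $1/4$ of the unit vector $e$ in the direction of $B_0^T\xo$. For the initial pass $e=\xo$, so $\angle(x_0,\xo)\le1=r_0$.

Suppose that $\angle(x_t,\xo)\le r=r_t$ and $r\ge C_2\tau$. If the angle is below $0.95r$, then after a step of angle $r/40$ it is at most $0.975r$. Otherwise $(x_t,r)$ is relevant. A step in the direction $e$ would then leave an angle of at most $0.975r$, and the actual step ends within angle $\frac\pi2\cdot\frac14\cdot\frac r{40}<0.01r$ of that point. Rounding adds at most $0.005r$. In both cases $\angle(x_{t+1},\xo)\le r_{t+1}$.

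Each iteration moves the iterate by an angle of at most $0.03r_t$. The total movement after $r_t$ falls below $C_2\tau$ is thus at most $3C_2\tau$. We conclude that
\begin{equation}\label{eq:dir}
\angle(x_t,\xo)\le r_t+4C_2\tau\qquad\text{for all }t.
\end{equation}

\paragraph{Step 4: The image and the length.}
Apply Lemma~\ref{lem:chain} and Markov's inequality once with $\rho=C\tau$, and once with $\rho=Cr_t$ for each $t$. In the latter case, multiply the threshold by $(0.995/0.99)^t$, which makes the failure probabilities summable. By~\eqref{eq:dir}, on further likely events we get, for all $t$,
\[
\norm{G(x_t)-\yo}\le C(0.995^t+\tau),\qquad
|\ip\eta{G(x_t)}|\le|\ip\eta\yo|+C\tau\le C\tau .
\]
For $t\ge C$ this gives $\norm{G(x_t)}\asymp1$. The scalar in Step 5 of the algorithm is then
\[
1+\frac{\ip{\yo-G(x_t)+\eta}{G(x_t)}}{\norm{G(x_t)}^2}=1+O(0.995^t+\tau)>0 .
\]
Positive homogeneity of $G$ yields~\eqref{eq:main}.\qed

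\subsection{Proof of Theorem~\ref{thm:main}B}

By~\eqref{eq:dir}, the iterate $x_T$ lies in a fixed set of at most $e^{Ck}$ points within angle $Lr_T$ of $\xo$, where $L$ is a numerical constant. We have $dr_T^{2/3}\le C(\tau^2d^3)^{1/3}\le c\eps^2$ and $k\mu\le c\eps^4$. By the last bound of Lemma~\ref{lem:lin}, it is likely that on $\mathcal I$ all these points satisfy~\eqref{eq:lin} with $\ell=d$, and with $\eps$ replaced by a small constant multiple $\eps'$ of $\eps$.

The span of $u_d$ and the columns of $B_d$ is the range of $\Lt_d$. Let $P$ be the projector onto it. Then $\norm{(I-P)\yo}\le2\eps'\tau$ and $\norm{P-P_\ast}\le C\eps'$. For each fixed point, $P-P_\ast$ has rank at most $2k$ and is independent of $\eta$. So it is likely that $\norm{(P-P_\ast)\eta}\le C\eps'\tau$ at all the points. The claim follows from
\[
\hat y-\yo-P_\ast\eta=(P-I)\yo+(P-P_\ast)\eta.\tag*{\qed}
\]

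\subsection{Proof of Lemma~\ref{lem:h}}\label{sec:first}

The derivative $h'(D)=1-\arccos(1-D)/\pi$ decreases from $1$ to $0$, and $h(0)=0$, $h(2)=1$. This gives the first assertions, and also
\[
h'(D)=1-\frac{\sqrt{2D}}\pi+O(D^{3/2}),\qquad
\frac{h(D)}D=1-\frac23\cdot\frac{\sqrt{2D}}\pi+O(D^{3/2}).
\]
The function $h(D)^{-1/2}-D^{-1/2}$ is continuous and positive on $(0,2]$, and equals $\sqrt2/(3\pi)+O(\sqrt D)$. It is therefore $\asymp1$. Summing along the orbit gives the first estimate of $h^{\circ j}$. In particular $h^{\circ j}(D)\le C/(j+1)^2$, and summing again gives the second.

The derivative of $z\mapsto\log h(e^z)$ lies in $[0,1]$ by concavity. So $\Delta_j=\log(D_j/h^{\circ j}(D_0))$ obeys $\Delta_j=c_j\Delta_{j-1}+\xi_j$ with $c_j\in[0,1]$. Thus $\Delta_j$ is a sum of $\xi_1,\dots,\xi_j$ with nondecreasing weights in $[0,1]$. Summation by parts gives $|\Delta_j|\le\eps$.

Finally, $\log h'(D)=\frac32\log(h(D)/D)+O(D)$ on $(0,1]$. Since $\sum_iD_i\le C$ and $\log h(D_i)=\log D_{i+1}-\xi_{i+1}$, the sum telescopes:
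\[
\sum_{i<j}\log h'(D_i)=\tfrac32\log(D_j/D_0)+O(1).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:fluct}}

Let $Q_j=\min(\norm{Y_j-\bar Y_j}^2,1)$. Bernstein's inequality gives $\E[e^{cn_jQ_j}\mid\F_{j-1}]\le C$. As $n_j\mu\ge1$, Jensen's inequality gives $\E[e^{cQ_j/\mu}\mid\F_{j-1}]\le C^{1/(n_j\mu)}$. Hence $\E\exp(c\sum_jQ_j/\mu)\le C$. Except with probability $Ce^{-c\eps/\mu}$, the sum $\sum_jQ_j$ is therefore at most a small multiple of $\eps$. Then each $Y_j$ lies in its ball, and the second-order Taylor remainders total at most $\eps/2$.

The linear terms $\ip{\nabla F_j(\bar Y_j)}{Y_j-\bar Y_j}$ are martingale differences. Their conditional moment generating functions are at most $e^{C\lambda^2/n_j}$ for $|\lambda|\le cn_j$. The maximal inequality with $\lambda=\pm c\eps/\mu$ bounds all their partial sums by $\eps/2$, except with probability $2e^{-c\eps^2/\mu}$.\qed

\subsection{Proof of Lemma~\ref{lem:angle}}

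Consider layer $j$, given the earlier layers. We drop the index $j-1$, and write $N=n_j$ and $[f,g]=\ip fg/N$ for $f,g\in\R^N$. Write $y_{j-1}=\norm{y_{j-1}}(u\cos\beta+e\sin\beta)$ with a unit vector $e\perp u$. The vectors $a=\sqrt{N/2}\,W_ju$ and $b=\sqrt{N/2}\,W_je$ are independent and standard Gaussian. Put
\[
f=\sqrt2\,\phi_\alpha(a),\qquad f_\ast=\sqrt2\relu(a\cos\beta+b\sin\beta),\qquad\zeta=(f_\ast-f)/\sqrt D .
\]
Then $u_j=f/\norm f$ and $y_j=\norm{y_{j-1}}f_\ast/\sqrt N$. Since $D\ge c(\alpha^2+\beta^2)$, the $i$th coordinates of $f$, $f_\ast$ and $\zeta$ are bounded by $C(1+|a_i|+|b_i|)$. By~\eqref{eq:kappa},
\[
\E[f,f]=\cos^2\alpha_j\ge1/\pi,\qquad\E[f_\ast,f_\ast]=1,\qquad\E[f,f_\ast]=1-h(D)\ge0 .
\]
The pair $(f,f_\ast)$ has the same Gram determinant as $(f,\sqrt D\zeta)$. Using $1-\cos\beta_j=\sin^2\beta_j/(1+\cos\beta_j)$, we get
\[
\frac{D_j}D=\frac{1-\cos\alpha_j}D+\frac{\cos\alpha_j}{1+\cos\beta_j}\cdot\frac{[f,f][\zeta,\zeta]-[f,\zeta]^2}{[f,f][f_\ast,f_\ast]},
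\qquad
\cos\beta_j=\frac{[f,f_\ast]}{\sqrt{[f,f][f_\ast,f_\ast]}}.
\]
This is a function of five averages, and its first two derivatives are $O(1)$ near their means. The same identity holds for the inner product $\E[\cdot,\cdot]$, so the value at the means is $h(D)/D\in[1/2,1]$. Apply Lemma~\ref{lem:fluct} to the logarithm of this function, and to $\log[f_\ast,f_\ast]=\log(\norm{y_j}^2/\norm{y_{j-1}}^2)$. On the resulting event, induction on $j$ shows that $f$, $y_j$ and $D_j$ never vanish.\qed

\subsection{Proof of Lemma~\ref{lem:grad}}

\paragraph{Angles.}
Let $\bar D_j=\sin^2\alpha_j=h^{\circ j}(\bar D_0)$. We have
\[
D_j=(1-\cos\alpha_j)+\cos\alpha_j(1-\cos\beta_j),\qquad
\bar D_j=(1-\cos\alpha_j)(1+\cos\alpha_j).
\]
The assumption on $\beta_0$ gives $D_0/\bar D_0\in[0.81,4]$. By concavity, $h^{\circ j}(D_0)/\bar D_j$ lies in the same interval. On the event of Lemma~\ref{lem:angle} with $\eps=0.1$, we thus have $D_j/\bar D_j\in[0.7,5]$.

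For $j\ge1$ the vectors $u_j$ and $y_j$ are nonnegative, so $\beta_j\le\pi/2$ and $D_j\le1$. Also $\cos\alpha_j\ge1/2$, so $1-\cos\beta_j\ge(0.7-2/3)\bar D_j$. Hence, for all $j\ge0$,
\begin{equation}\label{eq:beta}
\sin\beta_j\asymp\sqrt{D_j}\asymp\norm{\delta_j}\asymp\frac r{1+jr}.
\end{equation}

\paragraph{The recursion.}
Fix a unit vector $v\in\R^k$ and let $v_j=B_jv$, so that $v_j\perp u_j$. Use the notation of the previous proof, and let $\Psi=\diag(\psi_\alpha(a))$ and $\chi=\sqrt2\,\Psi b$. Write $v_{j-1}=\lambda e+v^\perp$ with $v^\perp$ orthogonal to $u$ and $e$. Then
\[
\ip{v_{j-1}}{y_{j-1}}=\lambda\norm{y_{j-1}}\sin\beta,\qquad
\delta_j=\norm{y_{j-1}}\sqrt{\frac DN}\Bigl(\zeta-\frac{[f,\zeta]}{[f,f]}f\Bigr).
\]
Since $\ip{v_j}{y_j}=\ip{\Psi W_jv_{j-1}}{\delta_j}$, we obtain
\begin{equation}\label{eq:rec}
\ip{v_j}{y_j}=\gamma_j\ip{v_{j-1}}{y_{j-1}}+Z_j,
\end{equation}
where
\[
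\gamma_j=\frac{\sqrt D}{\sin\beta}\Bigl([\chi,\zeta]-\frac{[\chi,f][f,\zeta]}{[f,f]}\Bigr),\qquad Z_j=\ip{W_jv^\perp}{\Psi\delta_j}.
\]

\paragraph{The gain.}
The number $\gamma_j$ does not depend on $v$. We have $\E[\chi,f]=0$. Gaussian integration by parts in $b$ and~\eqref{eq:kappa} give $\E[\chi,f_\ast]=h'(D)\sin\beta$. So the value of $\gamma_j$ at the means of the averages is $h'(D)\ge1/2$. By~\eqref{eq:beta}, Lemma~\ref{lem:fluct} applies to $\log\gamma_j$. Together with Lemma~\ref{lem:h}, it shows that, except with probability $Ce^{-c/\mu}$,
\[
\Gamma_j:=\gamma_1\cdots\gamma_j\asymp\prod_{i<j}h'(D_i)\asymp(1+jr)^{-3}\qquad\text{for all }j.
\]

\paragraph{The length of $v_j$.}
We have $\norm{v_j}\le\norm{\Psi W_jv_{j-1}}$, and $W_jv_{j-1}$ is independent of $a$. So $\norm{v_j}^2$ is at most $\norm{v_{j-1}}^2$ times an average of $N$ i.i.d.\ sub-exponential variables with mean $2\E\psi_\alpha(a_1)^2=h'(\bar D_{j-1})$. The same two lemmas give $\norm{v_j}^2\le C(1+jr)^{-3}$ for all $j$, except with probability $Ce^{-c/\mu}$.

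\paragraph{The error.}
By~\eqref{eq:rec},
\[
\ip{v_d}{y_d}/\Gamma_d-\ip{v_0}{\xo}=\sum_jZ_j/\Gamma_j .
\]
Condition on the earlier layers and on the vectors $a,b$ of layer $j$. This fixes $\Gamma_j$, $\Psi$ and $\delta_j$, and leaves $W_jv^\perp$ Gaussian. So $Z_j/\Gamma_j$ is conditionally a centered Gaussian. On the events above, its variance is at most
\[
\frac{2\norm{v_{j-1}}^2\norm{\delta_j}^2}{n_j\Gamma_j^2}\le\frac{Cr^2(1+jr)}{n_j}.
\]
Replace by zero each term that is undefined or whose conditional variance exceeds the right side. The result is a sub-Gaussian martingale with variance proxy $Cr^2(\mu+r\nu)$, and it agrees with the original sum on those events. Its absolute value exceeds $r/2000$ with probability at most $2e^{-c/(\mu+r\nu)}$. A union bound over a $1/2$-net of at most $5^k$ vectors $v$ proves the lemma with $\Gamma=\Gamma_d$.\qed

\subsection{Proof of Lemma~\ref{lem:lin}}

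For a standard Gaussian vector $g$, symmetry gives
\begin{equation}\label{eq:sym}
2\E\bigl[1_{\ip gu>0}\ip gv^2\bigr]=\norm v^2\qquad(u\ne0).
\end{equation}
So $\norm{\Lambda_jv}^2/\norm{\Lambda_{j-1}v}^2$ is conditionally an average with mean one. Lemma~\ref{lem:fluct}, applied to its logarithm for $v$ in a $1/4$-net and for $v=\xo$, shows that $\mathcal I$ is likely.

Let $\Phi$ be the Gaussian distribution function. At layer $j$ put $\theta=\tan\alpha_{j-1}\le2r$ and
\[
M_j=\diag(\Phi(a_j/\theta))W_j+\sqrt{2/n_j}\;\theta\,\Phi'(a_j/\theta)\,u_{j-1}^T,\qquad\Lt_j=M_j\cdots M_1 .
\]
For $\alpha=\alpha_{j-1}$ we have $\psi_\alpha(a)=\Phi(a/\theta)$ and $\phi_\alpha(a)/\cos\alpha=a\Phi(a/\theta)+\theta\Phi'(a/\theta)$. So $M_ju_{j-1}$ is a positive multiple of $u_j$, and $M_j$ agrees with $\diag(\psi_\alpha(a_j))W_j$ on $u_{j-1}^\perp$. The two stated properties of $\Lt_j$ follow by induction.

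Put $E_j=\Lt_j-\Lambda_j$, fix a unit vector $v$, and let
\[
X_j=\norm{E_jv}^2+\norm{E_jx/r}^2,\qquad X_0=0 .
\]
Let $J$ be the first index at which $X_j>\eps^2$, or $\norm{\Lambda_j^T\Lambda_j-I}>\eps_0$, or $j=\ell$. For $j\le J$, the vectors $\Lt_{j-1}v$ and $\Lt_{j-1}x$ have norm at most $3$. Also $\norm{\Lt_{j-1}x-y_{j-1}}\le Cr$, so $\beta_{j-1}\le Cr$.

Let $g$ be a row of $\sqrt{n_j/2}\,W_j$, and put $a=\ip g{u_{j-1}}$ and $a_\ast=\ip g{y_{j-1}}/\norm{y_{j-1}}$. For $z\in\{v,x/r\}$, the corresponding coordinate of $\sqrt{n_j/2}\,E_jz$ equals $1_{a_\ast>0}\ip g{E_{j-1}z}+R$, where
\[
R=\bigl(\Phi(a/\theta)-1_{a_\ast>0}\bigr)\ip g{\Lt_{j-1}z}+\theta\,\Phi'(a/\theta)\ip{u_{j-1}}{\Lt_{j-1}z}.
\]
The variable $R$ has sub-Gaussian norm $O(1)$. This is clear for $z=v$. For $z=x/r$ it holds because $\Lt_{j-1}x$ is parallel to $u_{j-1}$ and
\[
\bigl|\bigl(\Phi(a/\theta)-1_{a_\ast>0}\bigr)a\bigr|\le\theta+|a-a_\ast| .
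\]
The event $\{|a|\le r^{3/4}\}\cup\{|a-a_\ast|\ge r^{3/4}\}$ has probability $O(r^{3/4})$. Off this event, $|\Phi(a/\theta)-1_{a_\ast>0}|+\Phi'(a/\theta)\le Cr^2$, so the restriction of $R$ to its complement has $L^2$ norm $O(r)$. On the event we use H\"older's inequality with exponents $9/8$ and $9$. It follows that $\E R^2$ and the expected cross term are $O(r^{2/3})$. By~\eqref{eq:sym},
\[
\E[X_j\mid\F_{j-1}]\le X_{j-1}+Cr^{2/3}\qquad(j\le J).
\]

On $\mathcal I\cap\{X_\ell>\eps^2\}$ we have $X_J>\eps^2$. By Markov's inequality this has probability at most $C\ell r^{2/3}/\eps^2$. For $j\le J$, the variable $X_j$ is also conditionally an average of $n_j$ i.i.d.\ terms of sub-exponential norm $O(1)$. If $\ell r^{2/3}\le c\eps^2$, Lemma~\ref{lem:fluct} with $F_j$ the identity therefore bounds the same probability by $Ce^{-c\eps^4/\mu}$.

Finally, take a union bound over a $1/2$-net of vectors $v$, use $\Lt_\ell\xo-y_\ell=E_\ell x+E_\ell(\xo-x)$, and rescale $\eps$ by a constant.\qed

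\subsection{Proof of Lemma~\ref{lem:chain}}\label{sec:last}

Let $p=10k$. For real $a,b$,
\[
(\relu(a)-\relu(b))^2+(\relu(-a)-\relu(-b))^2\le(a-b)^2 .
\]
By symmetry, layer $j$ therefore multiplies the squared distance between two inputs by an average $Y$ of $n_j$ i.i.d.\ sub-exponential variables with mean at most one. Since $p\le cn_j$, we have $\E Y^{p/2}\le\E e^{p(Y-1)/2}\le e^{Cp^2/n_j}$. So $\norm{G(x)-G(x')}$ has $L^p$ norm at most $e^{Cp\mu}\norm{x-x'}\le C\norm{x-x'}$. Consequently $\ip\eta{G(x)-G(x')}$ has $L^p$ norm at most $C\tau\norm{x-x'}$.

Take $2^{-l}\rho$-nets of the ball with at most $(3\cdot2^l)^k$ points, starting from $\{\xo\}$ at $l=0$. Link each net point to a nearest point of the previous net. The first supremum then has $L^p$ norm at most $C\rho\sum_l(3\cdot2^l)^{k/p}2^{-l}\le C\rho$. The same sum, times $\tau$, bounds the second.\qed

\section{Proof of Theorem~\ref{thm:stat}}

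Here $o(1)$ refers to $d\to\infty$, uniformly in $k$ and the widths. We have $\mu\le1/(kd)$. Apply Lemma~\ref{lem:angle} with $r=0$ and accuracy $d^{-1/4}$, and then Lemma~\ref{lem:h}. For any fixed set of at most $d^{Ck}$ unit vectors, it is likely that all pairs of distinct points obey
\begin{equation}\label{eq:metric}
\norm{U(x)-U(x')}=(1+o(1))\Bigl(\frac1{\norm{x-x'}}+\frac d{3\pi}\Bigr)^{-1}.
\end{equation}

\subsection{Upper bounds}

In part B, take $\hat y=U(e_1)$ and use~\eqref{eq:metric}.

In part A, suppose first that $\tau^2\le c/d^3$. Algorithm~\ref{alg} commutes with positive scaling of $y$, and $\norm{G(\xo)}y=G(\xo)+\norm{G(\xo)}\eta$. On $\mathcal I$ we have $\norm{G(\xo)}\in[1/2,2]$. Section~\ref{sec:A} uses only upper bounds on linear functions of the noise, so this factor changes only the constants. Thus~\eqref{eq:main} gives the claim.

Now suppose that $\tau^2>c/d^3$. Let $\mathcal M$ be a maximal $d^{-2}$-separated subset of the sphere, and assume~\eqref{eq:metric} on $\mathcal M\cup\{\xo\}$. Let $\hat x\in\mathcal M$ maximize $\ip y{U(x)}$, and set $\hat y=U(\hat x)$. Write $\Delta=\norm{\hat y-\yo}$ and $X(x)=\ip\eta{U(x)-\yo}$. The net point nearest to $\xo$ has image within $2d^{-2}\le\tau$ of $\yo$. Comparing $\hat x$ with this point, it is likely that
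\begin{equation}\label{eq:basic}
\Delta^2/2\le X(\hat x)+C\tau^2 .
\end{equation}

\emph{Global bound.} Take a $1/(d\log d)$-net of $\mathcal M$ with $M\le(Cd\log d)^{k-1}$ points. The image of $\mathcal M$ has diameter at most $\Delta_0=(1+o(1))3\pi/d$. Sudakov--Fernique comparison with independent $\mathcal N(0,s^2\Delta_0^2/2)$ variables bounds the expected maximum of $X$ on the smaller net by $s\Delta_0\sqrt{\log M}$. Passing to all of $\mathcal M$ adds $O(s\sqrt{k\log d}/(d\log d))$, and Gaussian concentration adds $O(s\sqrt k/d)$. So it is likely that
\[
\max_{\mathcal M}X\le(1+o(1))\frac{3\pi s}d\sqrt{(k-1)\log d}\le(1-\eps+o(1))\frac{9\pi^2}{2d^2}.
\]
Since $\tau=o(1/d)$, inequality~\eqref{eq:basic} gives $\Delta\le(1-\eps/3)3\pi/d$. By~\eqref{eq:metric}, this implies $\norm{\hat x-\xo}\le C/(\eps d)$, and then $\Delta\ge c\eps\norm{\hat x-\xo}$.

\emph{Local bound.} Compare $X$ with the process $2s\ip g{x-\xo}$, where $g\sim\mathcal N(0,I_k)$. The expected maximum of $X$ over the points of $\mathcal M$ within $2^l\tau$ of $\xo$ is then at most $2^{l+1}\tau^2$. By Gaussian concentration, this maximum exceeds $C2^{3l/2}\tau^2$ with probability at most $\exp(-6k2^l)$. Summing over $l\ge0$, it is likely that
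\[
X(x)\le C\tau^{1/2}\max(\norm{x-\xo},\tau)^{3/2}\qquad\text{for all }x\in\mathcal M .
\]
With~\eqref{eq:basic}, this gives $\norm{\hat x-\xo}\le C\tau/\eps^4$, which is at most $1/d$ for $d\ge d_0$. At such distances $\Delta\asymp\norm{\hat x-\xo}$ by~\eqref{eq:metric}. A second use of~\eqref{eq:basic} gives $\Delta\le C\tau$ with a numerical constant.

\subsection{Lower bounds}

We use a standard strong converse. Suppose that the signal is uniform on $M$ points that are $2\Delta$-separated and lie within distance $b$ of a point $z$, where $b^2/(2s^2)\le(1-\gamma)\log M$. Then every estimator obeys
\begin{equation}\label{eq:converse}
\Prob[\norm{\hat y-\yo}<\Delta]\le M^{-\gamma/2}+M^{-\gamma^2/16}.
\end{equation}
Indeed, under each hypothesis, the log-likelihood ratio against $\mathcal N(z,s^2I)$ is Gaussian with mean at most $(1-\gamma)\log M$ and variance at most $2\log M$. It exceeds $(1-\gamma/2)\log M$ with probability at most $M^{-\gamma^2/16}$. On the complementary event we change measure to $\mathcal N(z,s^2I)$. The $M$ success events are disjoint, so this part contributes at most $M^{1-\gamma/2}/M$.

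We generate the uniform vector $\xo$ by choosing uniformly from a randomly rotated finite set, and we reveal the rotation to the estimator. Condition on the rotation and on weights for which~\eqref{eq:metric} holds on the set.

For part B, use a $1/d$-separated set with $M\ge(cd)^{k-1}$ points. Its image is $c/d$-separated and has diameter at most $(1+o(1))3\pi/d$. By Jung's theorem, a Euclidean set of diameter $\Delta_0$ lies in a ball of radius $\Delta_0/\sqrt2$. Hence
\[
\frac{b^2}{2s^2}\le(1+o(1))\frac{9\pi^2}{4d^2s^2}\le\frac{1+o(1)}{(1+\eps)^2}(k-1)\log d\le(1-\eps/2)\log M,
\]
and~\eqref{eq:converse} proves the claim.

For part A, use $M=\lceil e^{400k}\rceil$ points that are $c\tau$-separated in a cap of radius $\tau=o(1/d)$. Their images are $c\tau$-separated and lie in a ball of radius $b=3\tau$. Thus $b^2/(2s^2)\le5k$, and~\eqref{eq:converse} applies with $\gamma=1/2$.\qed

\section{Proof of Theorem~\ref{thm:query}}

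Let $\omega$ be the uniform measure on the sphere. Put $H(x,x')=\ip{U(x)}{U(x')}$, $z=\int U\,d\omega$ and $\kappa_d=\kappa^{\circ d}$. Constants $C_p$ depend only on $p$.

The power series of $\kappa$ has nonnegative coefficients that sum to one, because $\kappa(0)=1/\pi$ and $\kappa'(q)=1/2+\arcsin(q)/\pi$. The same then holds for $\kappa_d$. By Lemma~\ref{lem:h}, $|\kappa_d'|\le\kappa_d'(3/4)\le Cd^{-3}$ on the complex disc of radius $3/4$. Cauchy's estimates give
\begin{equation}\label{eq:deriv}
|\kappa_d^{(i)}(q)|\le C_pd^{-3}\qquad(|q|\le1/2,\ 1\le i\le8p).
\end{equation}

We have $\mu\le k^{-8p-2}$. By Lemma~\ref{lem:angle} and Markov's inequality, with probability at least $1-e^{-k}$ the weights satisfy
\begin{equation}\label{eq:kernel}
|H(x,x')-\kappa_d(\ip x{x'})|\le k^{-4p}\quad\text{outside a set of $\omega\otimes\omega$-measure at most }e^{-4k}.
\end{equation}
Fix such weights. The key fact is that a subspace of polynomial dimension captures little of almost every centered signal.

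\begin{lemma}\label{lem:subspace}
There is a number $b=C_pd^{-3}$ such that every subspace $V\subset\R^n$ of dimension at most $k^p+1$, with projector $P_V$, obeys
\[
\omega\{x:\norm{P_V(U(x)-z)}^2>b\}\le e^{-k/32}.
\]
\end{lemma}

We first deduce the theorem. Condition on any randomness of the estimator. We may assume that its queries $v_i$ are orthonormal. Add one last query so that their span $V$ contains $\hat y-z$. Let $\Prob_x$ and $\Prob_0$ be the laws of the answers when $y=U(x)+\eta$ and $y=z+\eta$, respectively. Put $b_i=\ip{v_i}{U(x)-z}$, and let $\mathcal E_x$ be the event that $\sum_ib_i^2>b$.

Stop just before the first query at which the partial sum of the $b_i^2$ would exceed $b$. Each $v_i$ is determined by the earlier answers, so the stopped answers determine whether $\mathcal E_x$ occurs. Their likelihood ratio is
\[
\exp\sum_i\Bigl(\frac{b_i\ip{v_i}{y-z}}{s^2}-\frac{b_i^2}{2s^2}\Bigr),
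\]
where the sum runs over the answered queries. Under $\Prob_0$, its square is a mean-one martingale times $\exp(\sum_ib_i^2/s^2)\le e^{b/s^2}$. By the Cauchy--Schwarz inequality, $\Prob_x[\mathcal E_x]\le e^{b/(2s^2)}\Prob_0[\mathcal E_x]^{1/2}$.

Under $\Prob_0$, the law of $V$ does not depend on $x$. Also $b/s^2=bk/\tau^2\le k/64$ if $K$ is large. Lemma~\ref{lem:subspace} and Jensen's inequality therefore give
\[
\int\Prob_x[\mathcal E_x]\,d\omega(x)\le e^{k/128}e^{-k/64}=e^{-k/128}.
\]

By~\eqref{eq:kernel} and Lemma~\ref{lem:h}, all but an $e^{-ck}$ fraction of pairs $(x,x')$ obey $\norm{U(x)-U(x')}\ge c/d$. So $\norm{U(x)-z}\ge c/(2d)$ outside a set of $\omega$-measure $e^{-ck/2}$. For $\xo$ outside this set, and off $\mathcal E_{\xo}$,
\[
\norm{\hat y-\yo}^2\ge\norm{\yo-z}^2-\norm{P_V(\yo-z)}^2\ge\frac c{d^2}-\frac{C_p}{d^3}.
\]
Since $d\ge K$, the theorem follows.\qed

\subsection{Proof of Lemma~\ref{lem:subspace}}

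Let $S$ be a subset of the sphere with $\omega(S)\ge e^{-k/32}$. It suffices to find a probability measure $\omega_S$ on $S$ under which $\norm{P_V(U-z)}^2$ has mean at most $C_pd^{-3}$. We construct it by exponential tilting, in the spirit of~\cite{Eld}.

\paragraph{The tilt.}
Let $\bar x$ maximize
\[
F(v)=\log\int_Se^{k\ip vx/2}\,d\omega(x)-\frac k4\norm v^2\qquad(v\in\R^k).
\]
Since $\int e^{\ip\lambda x}d\omega\le e^{\norm\lambda^2/(2k)}$, we have $F(v)\le-k\norm v^2/8$. Also $F(0)\ge-k/32$. So the maximizer exists, and $q_0:=\norm{\bar x}^2\le1/4$. Let $\omega_S$ have density proportional to $1_S(x)e^{k\ip{\bar x}x/2}$ with respect to $\omega$. This density is at most $e^k$. The inequality $F(\bar x+2\lambda/k)\le F(\bar x)$ reads
\[
\int e^{\ip\lambda{x-\bar x}}\,d\omega_S(x)\le e^{\norm\lambda^2/k}.
\]
For independent $x,x'\sim\omega_S$, the variable $\ip x{x'}-q_0=\ip{x-\bar x}{x'}+\ip{\bar x}{x'-\bar x}$ therefore has sub-Gaussian norm $O(k^{-1/2})$.

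\paragraph{The mean.}
Let $z_S=\int U\,d\omega_S$. Under each product of two measures from $\{\omega,\omega_S\}$, both $|\ip x{x'}|\le1/2$ and the inequality in~\eqref{eq:kernel} hold except with probability $Ce^{-ck}$. By~\eqref{eq:deriv} and $d\le k^p$, the integral of $H$ against each such product is within $C_pd^{-3}$ of $\kappa_d(0)$. Hence
\[
\norm{z_S-z}^2=\iint H\,d(\omega_S-\omega)\,d(\omega_S-\omega)\le C_pd^{-3}.
\]

\paragraph{The covariance.}
Write $H=\kappa_d(q_0)+H_1+H_2$, where
\[
H_1(x,x')=\sum_{i=1}^{8p-1}\frac{\kappa_d^{(i)}(q_0)}{i!}\bigl(\ip x{x'}-q_0\bigr)^i,
\]
and regard these kernels as operators on $L^2(\omega_S)$. Each kernel $\ip x{x'}^i$ is positive semidefinite with trace one. So $H_1$ has trace norm at most $C_pd^{-3}$, by~\eqref{eq:deriv}. The Taylor remainder of $\kappa_d$ is at most $C_p|q-q_0|^{8p}$ on $[-1,1]$. With the sub-Gaussian bound and~\eqref{eq:kernel}, this shows that $H_2$ has Hilbert--Schmidt norm at most $C_pk^{-4p}$.

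The covariance of $U$ under $\omega_S$ has the same nonzero eigenvalues as the compression of $H$ to mean-zero functions. This compression removes the constant $\kappa_d(q_0)$. The sum of the largest $k^p+1$ eigenvalues is thus at most
\[
C_pd^{-3}+C_p\sqrt{k^p+1}\;k^{-4p}\le C_pd^{-3}.
\]
This sum bounds $\int\norm{P_V(U-z_S)}^2d\omega_S$. Adding $\norm{z_S-z}^2$ completes the proof.\qed

\section{Proof of Corollary~\ref{cor:cs}}

Take $\norm{\xo}=1$ and $\tau=\sigma\sqrt{k/m}$, and put $B'=P_{Au_d}^\perp AB_d$. We show that the first two bounds in~\eqref{eq:good} hold with $B'$ and $A\yo$ in place of $B_d$ and $\yo$, and with $r/50$ in place of $r/100$.

Condition on weights that satisfy~\eqref{eq:good}. For a given pair, the span of $u_d$, $\delta_d$ and the columns of $B_d$ has dimension at most $k+2$. Except with probability $e^{Ck-cm\eps^2}$, the matrix $A$ preserves inner products of unit vectors in this span to within $\eps\le1/2$. In that case $\norm{B'}\le2\norm{B_d}$. Since $\delta_d$ and the columns of $B_d$ are orthogonal to $u_d$, we also get
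\[
\norm{B'^TA\yo-B_d^T\yo}\le C\eps\norm{B_d}\norm{\delta_d}\le C\eps\,\Gamma r\sqrt{1+dr}.
\]
So $\eps=c/\sqrt{1+dr}$ suffices. Then $m\eps^2\ge c\,(m/d)\min(d,1/r)$. For any constant $C_3$, a union bound covers the initial pass and all relevant pairs with $r\ge(e^kd)^{-C_3}$, once $m/(kd)$ is large enough.

For smaller $r$, apply Lemma~\ref{lem:lin} with $\ell=d$ and $\eps=r^{1/6}$. Then apply Markov's inequality over $A$, using $\E\norm{AE}_F^2=\norm E_F^2$ for a fixed matrix $E$. Except with probability $e^{Ck}dr^{1/3}$,
\[
\norm{A\Lt_d-A\Lambda_d}\le\eps_0,\qquad\norm{A\Lt_d\xo-A\yo}\le\eps_0r .
\]
For large $C_3$, these probabilities sum to at most $e^{-5k}$ over the remaining pairs. On $\mathcal I$ it is also likely that $(A\Lambda_d)^TA\Lambda_d=I+O(\eps_0)$. Since $B'=P^\perp_{A\Lt_dx}A\Lt_d$, the computation~\eqref{eq:glue} gives the two bounds with $\Gamma=1$.

Steps 2 and 3 of Section~\ref{sec:A} now apply. The total error in $w/\Gamma$ is at most $0.03r$, so the direction is still accurate to within $1/4$. Because $m\ge Ck$, the proof of Lemma~\ref{lem:chain} applies to $AG$ as well as to $G$. Step 4 then gives~\eqref{eq:main} with $m$ in place of $n$.\qed

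\end{document}
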